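\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\RN}{{\mathbb R^N}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\sA}{\mathscr A}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Simplicity of principal eigenvalues without a spectral gap]{Simplicity of generalized principal eigenvalues of nonlinear elliptic operators in $\RN$ without a spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the simplicity of the two generalized principal eigenvalues of a positively homogeneous fully nonlinear operator with an attractive potential, when no gap separates them from the eigenvalues at infinity. The answer depends on the dimension. For every convex uniformly elliptic operator $H(D^2u)$ and every bounded potential $c\ge0$ vanishing at infinity, $\lambda_1^+$ is simple if $N\le4$ and $\lambda_1^-$ is simple if $N=2$. Both dimensions are optimal. For Pucci's maximal operator with $\Lambda>\lambda$, the eigenvalue $\lambda_1^+$ is simple for all such potentials if and only if $N\le 2+2\Lambda/\lambda$, and in higher dimensions we find the exact decay condition on $c$. The main tool is a Harnack inequality for quotients of solutions whose constant, in low dimensions, does not depend on the potential. It needs neither convexity nor continuity of the coefficients.
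\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the uniqueness, up to a constant factor, of positive and of negative solutions of
\[
F(D^2\psi,D\psi,\psi,x)+\lambda_1\psi=0\quad\text{in }\RN ,
\]
where $F$ is a positively $1$-homogeneous elliptic operator and $\lambda_1$ is one of its two generalized principal eigenvalues $\lambda_1^\pm$.

In a bounded domain, principal eigenvalues are simple. This was shown by Berestycki, Nirenberg and Varadhan \cite{BNV} for linear operators and by Quaas and Sirakov \cite{QS} for convex ones. In $\RN$ simplicity can fail. The theory there is due to Berestycki and Rossi \cite{BR15} for linear operators (see \cite{Ros} for later developments) and to Biswas and Roychowdhury \cite{BR20} for convex operators. In the linear case simplicity follows from Agmon's minimal growth condition, which is equivalent to a strict monotonicity of the eigenvalue \cite{ABG}. Biswas and Roychowdhury point out that this criterion does not appear to suit nonlinear operators. They prove simplicity under a gap condition: $\lambda_1^\pm$ should lie strictly below the positive principal eigenvalue of the exterior of a large ball.

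The gap condition fails in the most basic situation, that of a potential which is attractive but too weak to lower the eigenvalue. For linear operators there is a second method, which does not need a gap. If the potential is of Fuchsian type, $|c(x)|\le C|x|^{-2}$, then the Harnack inequality holds uniformly on large annuli, and this gives uniqueness. See Pinchover \cite{Pin}, and Fraas and Pinchover \cite{FP} for the $p$-Laplacian. For larger attractive potentials and the Laplacian, the question is known as the Picard principle for negative perturbations. To our knowledge the planar case is due to Nakai and Tada \cite{NT}. In higher dimensions Hansen and Netuka \cite{HN} prove it when the potential is small or nearly radial on a sequence of shells. We know of no result for fully nonlinear operators in this regime.

We show that uniqueness is governed by one exponent $\beta$, which bounds the rate at which a positive supersolution can blow up along a curve. If $\beta<1$, uniqueness holds for every attractive potential, however large or irregular. If $\beta=1$, it holds for potentials of polynomial growth. If $\beta>1$, it holds under an integral condition, and for Pucci's maximal operator this condition is also necessary. Together with the gap case of \cite{BR20}, this determines the critical dimensions for simplicity of $\lambda_1^+$ and $\lambda_1^-$ in the class of convex operators with a decaying attractive potential. They are $4$ and $2$.

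Our estimate for the quotient of two solutions (Lemma~\ref{L3.1}) is a sum over dyadic scales, in the spirit of the potential estimates of Kilpel\"ainen and Mal\'y \cite{KM}. We apply it on a well chosen sphere. The use of Sobolev's inequality on spheres is a known device, see for instance \cite{BS}, and the planar argument uses a barrier of Serrin's type \cite{Ser}. The counterexample is a kind of ratchet: a fine tilted ripple in the potential makes Pucci's operator produce a drift, although the operator has no first order term.

Section~\ref{S2} contains the model, the main results and their motivation. All proofs are in Section~\ref{S3}.

\section{Statement of main results}\label{S2}

\subsection{Model and assumptions}
Let $N\ge2$ and let $\mathcal S_N$ be the space of symmetric matrices. Given constants $0<\lambda\le\Lambda$, the Pucci operators are
\[
\cM^+(M)=\Lambda\sum_i e_i^+-\lambda\sum_i e_i^-,\qquad \cM^-(M)=-\cM^+(-M),
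\]
where the $e_i$ are the eigenvalues of $M$. We consider Borel functions $F:\mathcal S_N\times\RN\times\RR\times\RN\to\RR$ and write $F[u]=F(D^2u,Du,u,x)$. Solutions are strong solutions in $W^{2,N}_{\rm loc}$. We assume the following.
\begin{itemize}
\item[(H1)] $F(tM,t\xi,tu,x)=tF(M,\xi,u,x)$ for $t\ge0$.
\item[(H2)] For $x$ in any compact set, $F$ is uniformly elliptic in $M$ and uniformly Lipschitz in $(M,\xi,u)$.
\item[(H3)] There are $\kappa\ge0$, $R_0>0$ and a locally bounded function $V\ge0$ such that, for $|x|\ge R_0$,
\[
F(M,\xi,u,x)-F(M',\xi',u',x)\ \ge\ \cM^-(M-M')-\frac{\kappa|\xi-\xi'|}{|x|}-\frac{\kappa|u-u'|}{|x|^2}+V(x)(u-u').
\]
\end{itemize}
Thus $F$ is an operator of Fuchsian type plus an arbitrary attractive potential $V$. We do not assume convexity, or continuity in $x$. Sometimes we also assume, for some $p\ge2$ and $\lambda_*>0$,
\begin{itemize}
\item[(D$_p$)] $F(M,0,0,x)\ge\lambda_*\bigl(\trace M+(p-2)\max_ie_i\bigr)$ for $|x|\ge R_0$.
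\end{itemize}
The expression in brackets is Brustad's dominative $p$-Laplacian \cite{Bru}. The operator $\cM^+$ satisfies (D$_p$) with $p=1+\Lambda/\lambda$. A convex, homogeneous, uniformly elliptic $H(M)$ lies above some linear operator $\trace(AM)$ with $A>0$, so it satisfies (D$_2$) after a linear change of variables.

As in \cite{BR20}, the principal eigenvalues are
\[
\lambda_1^+(F)=\sup\{\mu\in\RR:\ F[\psi]+\mu\psi\le0\text{ in }\RN\text{ for some }\psi>0\},\qquad \lambda_1^-(F)=\lambda_1^+(G),
\]
where $G(M,\xi,u,x)=-F(-M,-\xi,-u,x)$. The operator $G$ satisfies (H1)--(H3) whenever $F$ does. We call $\lambda_1^+$ (resp.\ $\lambda_1^-$) \emph{simple} if its positive (resp.\ negative) eigenfunctions are all proportional.

\begin{remark}\label{R2.1}
Under (H3), a positive supersolution of $F+\mu$ in $B_{|x|/2}(x)$, with $|x|\ge2R_0$, can exist only if $\mu\le C|x|^{-2}$. This is \cite[Lemma~1.1]{BNV} after scaling. Hence $\lambda_1^\pm(F)\le0$, and the same holds in every exterior domain. So if $F[\phi]=0$ has a positive solution, then $\lambda_1^+(F)=0$ and the gap condition of \cite{BR20} fails.
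\end{remark}

\subsection{Main results}
We begin with a statement that requires no information on the eigenvalue. Let $\mathcal V$ be the class of bounded measurable functions $c\ge0$ that tend to $0$ at infinity.

\begin{theorem}\label{T2.1}
Let $F=H(M)+c(x)u$, where $H$ is convex, positively $1$-homogeneous and uniformly elliptic with constants $\lambda,\Lambda$.
\begin{itemize}
\item[(i)] If $N\le4$, then $\lambda_1^+(F)$ is simple for every $c\in\mathcal V$.
\item[(ii)] If $N=2$, or if $N=3$ and $\Lambda\le\frac32\lambda$, then $\lambda_1^-(F)$ is simple for every $c\in\mathcal V$.
\item[(iii)] Let $H=\cM^+$ with $\Lambda>\lambda$. Then $\lambda_1^+(F)$ is simple for every $c\in\mathcal V$ if and only if
\[
N\le2+2\Lambda/\lambda .
\]
If $N>2+2\lambda/\Lambda$, then $\lambda_1^-(F)$ fails to be simple for some $c\in\mathcal V$.
\end{itemize}
\end{theorem}

By (iii), simplicity of $\lambda_1^+$ can fail in every dimension $N\ge5$, and simplicity of $\lambda_1^-$ can fail in every dimension $N\ge3$.

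For general $F$ we define an exponent $\beta$. If $N=2$, let $\beta=0$. If $N\ge3$, let
\begin{equation}\label{E2.1}
\beta=\frac{(N-1)\Lambda}{\lambda}-2,\qquad\text{or, if (D$_p$) holds,}\qquad \beta=\frac{N-2}{p-1}-1 .
\end{equation}
Either value may be used when both are available. Let $\omega:[R_0,\infty)\to[16,\infty)$ be a nondecreasing function with
\begin{equation}\label{E2.2}
V(x)\le\frac{\omega(|x|)}{|x|^2}\quad\text{for }|x|\ge R_0,
\end{equation}
and put
\[
K(\omega)=\begin{cases}1&\text{if }\beta<1,\\ \log\omega\,\log\log\omega&\text{if }\beta=1,\\ \omega^{(\beta-1)/2}&\text{if }\beta>1.\end{cases}
\]

\begin{theorem}\label{T2.2}
Assume {\rm(H1)--(H3)} and
\begin{equation}\label{E2.3}
\int^\infty\frac{dr}{r\,K(\omega(r))}=\infty .
\end{equation}
Then any two positive solutions of $F[\phi]=0$ in $\RN$ are proportional.
\end{theorem}

Condition \eqref{E2.3} puts no restriction on $V$ when $\beta<1$. This covers every operator in the plane, every operator in $\RR^3$ with $\Lambda<\frac32\lambda$, and every operator satisfying (D$_p$) with $N<2p$. When $\beta=1$ it allows every $V$ of polynomial growth. For $\beta>1$ the next result shows that it is optimal.

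\begin{theorem}\label{T2.3}
Let $\Lambda>\lambda$, and let either
\[
H=\cM^+,\quad \beta=\frac{(N-2)\lambda}{\Lambda}-1,\qquad\text{or}\qquad H=\cM^-,\quad\beta=\frac{(N-2)\Lambda}{\lambda}-1 .
\]
Suppose that $\beta>1$. Let $\omega$ be nondecreasing, with $\omega(r)/r^2$ nonincreasing and
\[
\int^\infty\frac{dr}{r\,\omega(r)^{(\beta-1)/2}}<\infty .
\]
Then there is a bounded $V\ge0$ satisfying \eqref{E2.2} such that $H(D^2u)+Vu=0$ has two positive solutions in $\RN$ that are not proportional.
\end{theorem}

For $\cM^+$ the exponents in Theorems~\ref{T2.2} and~\ref{T2.3} coincide. For example, if $\beta>1$, uniqueness holds for all potentials with $0\le V\le|x|^{-2}(\log|x|)^k$ near infinity if and only if $k\le2/(\beta-1)$.

The estimate behind Theorem~\ref{T2.2} also gives a Harnack inequality.

\begin{theorem}\label{T2.4}
Assume {\rm(H1)--(H3)}. If $R\ge R_0$ and $\phi,\psi$ are positive solutions of $F=0$ in $B_{6R}$, then
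\[
\sup_{B_{3R}}\frac\psi\phi\ \le\ C\,K(\omega(6R))^2\,\inf_{B_{3R}}\frac\psi\phi .
\]
The constant $C$ depends only on $N,\lambda,\Lambda,\kappa$, and on $p,\lambda_*$ if {\rm(D$_p$)} is used. In particular, for $\beta<1$ the inequality is independent of $V$.
\end{theorem}

The solutions themselves need not satisfy such an inequality. They can have arbitrarily high peaks where $V$ is large.

\subsection{Motivation}
In risk-sensitive control one meets the operator $\sup_\alpha\trace(a_\alpha(x)D^2u)+c(x)u$, and a candidate for an optimal feedback is read off from the principal eigenfunction; see \cite{ABS,BR20}. One therefore wants this function to be unique. Condition (D$_2$) holds, after a linear change of variables, as soon as one of the matrices $a_\alpha$ is constant.

The threshold $\beta=1$ has the following heuristic explanation, which is not used in the proofs. Suppose that $V$ lives in a tube of radius $\delta$ around a ray, and that a solution $\phi$ behaves like $r^{-\beta}$ at distance $r$ from the ray. Suppose also that the diffusion twisted by $\phi$ has a drift along the tube. It then needs about $R/\delta$ steps to go from $|x|=R$ to $|x|=2R$. At each step it escapes to distance $R$ from the tube with probability about $(\delta/R)^\beta$. So it can follow the tube forever when $(\delta/R)^{\beta-1}$ is summable over dyadic $R$. Two such tubes give two different solutions.

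\section{Proofs of main results}\label{S-proofs}\label{S3}

We first prove Theorems~\ref{T2.2} and~\ref{T2.4}. Let $R\ge R_0$ and let $\phi,\psi$ be positive solutions in $B_{6R}$. Replacing $x$ by $Rx$, we may assume that $R=1$. We write $\omega$ for the number $\omega(6R)$ and $K$ for $K(\omega)$. Constants $c,C>0$ have the dependence stated in Theorem~\ref{T2.4}. Put
\[
\cL u=\cM^-(D^2u)-\kappa|Du|-\kappa u .
\]
This operator is superadditive and obeys the comparison principle in bounded open sets. In the annulus $\{1<|x|<6\}$ we have $0\le V\le\omega$. Since $t\phi$ is a solution for every $t\ge0$, (H3) gives, in this annulus,
\begin{equation}\label{E3.1}
\cL\phi\le0,\qquad \cL(\psi-t\phi)\le0\ \text{ a.e.\ on }\{\psi\ge t\phi\}\quad(t\ge0).
\end{equation}
This is where the sign of $V$ is used.

We recall three estimates from \cite[Theorems~9.20, 9.22 and Corollary~9.25]{GT}. Let $B$ be a ball of radius $r$ whose double $2B$ lies in the annulus, and write $[u]_B=(|B|^{-1}\int_Bu^\nu)^{1/\nu}$. There is $\nu\in(0,1)$ such that, if $u\ge0$ and $\cL u\le0$ in $2B$, and $a\ge0$ is a constant, then
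\begin{align}
[u]_B&\le C\inf_Bu,\label{E3.2}\\
\sup_B\,(a-u)&\le C\,[(a-u)^+]_{2B}+Cr^2a .\label{E3.3}
\end{align}
Moreover,
\begin{equation}\label{E3.4}
\sup_B\phi\le C\inf_B\phi\qquad\text{if }r^2\omega\le1 .
\end{equation}
Let $\sA=\{3<|x|<4\}$ and $\norm u=(\int_\sA u^\nu)^{1/\nu}$. Note that $\norm\cdot^\nu$ is subadditive. By \eqref{E3.2} and a chain of balls,
\begin{equation}\label{E3.5}
\norm u\le C\,u(x)\quad\text{for }\tfrac52\le|x|\le\tfrac92,\qquad\text{if $u\ge0$ and $\cL u\le0$ in }\{2<|x|<5\}.
\end{equation}

By (H1), (H2) and the strong maximum principle, the minimum of $\psi/\phi$ over the closure of a domain $U\Subset B_6$ is attained on $\partial U$. Define the continuous nonincreasing function
\[
m(s)=\min_{\bar B_s}\frac\psi\phi=\min_{\partial B_s}\frac\psi\phi .
\]
Both theorems will follow from the next proposition.

\begin{proposition}\label{P3.1}
We have $\norm{\psi-m(5)\phi}\le CK\,\bigl(m(3)-m(5)\bigr)\norm\phi$.
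\end{proposition}

We need two lemmas. The first one does not involve the size of $V$.

\begin{lemma}\label{L3.1}
There is $r_0\in(0,\frac1{10}]$, depending only on $N,\lambda,\Lambda,\kappa$, with the following property. Let $x_0\in\bar\sA$, $r_k=2^{-k}r_0$, $B^k=B_{r_k}(x_0)$ and $t_k=\inf_{B^k}\psi/\phi$. Then
\[
\inf_{B^1}\,(\psi-t_0\phi)\ \le\ C\sum_{k\ge0}(t_{k+1}-t_k)\inf_{B^{k+1}}\phi .
\]
\end{lemma}

\begin{proof}
Let $w_k=\psi-t_k\phi$ and $a_k=\inf_{B^{k+1}}w_k$. By \eqref{E3.1}, $w_k\ge0$ and $\cL w_k\le0$ in $B^k$. In $B^{k+1}$ we have
\[
(a_k-w_{k+1})^+\le w_k-w_{k+1}=(t_{k+1}-t_k)\phi .
\]
Apply \eqref{E3.3} to $w_{k+1}$ with $B=B^{k+2}$, and then \eqref{E3.2} to $\phi$ with $B=B^{k+1}$. This gives
\[
a_k-a_{k+1}\le C(t_{k+1}-t_k)\inf_{B^{k+1}}\phi+Cr_k^2a_k .
\]
Choose $r_0$ with $Cr_0^2\le\frac12$, so that $\prod_k(1-Cr_k^2)$ is bounded below. By continuity, $0\le a_k\le w_k(x_0)\to0$. Iterating the last inequality proves the lemma.
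\end{proof}

The second lemma says that $\phi$ grows at most like $r^{-\beta}$ near most spheres. Let $N\ge3$. If $\beta\le0$ we replace it by $\frac12$, which does not change $K$. For the first value in \eqref{E2.1} this amounts to enlarging $\Lambda$. Set
\[
\Gamma(r,s)=\max_{|x|=s}\ \inf_{B_r(x)}\phi .
\]

\begin{lemma}\label{L3.2}
For $0<r\le r_0$ and $T>0$, the set $E=\{s\in[3,4]:\Gamma(r,s)>T\}$ satisfies
\[
|E|\le C\,r^{-\beta}\norm\phi/T .
\]
\end{lemma}

\begin{proof}
We may assume that $\norm\phi=1$.

\smallskip
\noindent{\bf Step 1.} Suppose that $\beta$ is given by (D$_p$). By (H3), $F(D^2\phi,0,0,x)\le\kappa|D\phi|+\kappa\phi$. Since $\Delta_p\phi\le|D\phi|^{p-2}(\Delta\phi+(p-2)\max_ie_i(D^2\phi))$, we obtain
\begin{equation}\label{E3.6}
\operatorname{div}(|D\phi|^{p-2}D\phi)\le C\bigl(|D\phi|^{p-1}+\phi^{p-1}\bigr)\quad\text{in }\{1<|x|<6\}.
\end{equation}
This holds in the weak sense, because $|D\phi|^{p-2}D\phi\in W^{1,1}_{\rm loc}$. The weak Harnack inequality for \eqref{E3.6} \cite[Theorem~1.2]{Tru} bounds local $L^\gamma$ norms of $\phi$ by its infimum, for some $\gamma>p-1$. Hence $\int_{2<|x|<5}\phi^\gamma\le C$.

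Fix a small $\theta>0$ and a cutoff function $\zeta$. Testing \eqref{E3.6} with $\zeta^p\phi^{-\theta}$ and using Young's inequality, we get
\[
\int\zeta^p|D\phi|^p\phi^{-1-\theta}\le C\int_{\operatorname{supp}\zeta}\phi^{p-1-\theta}.
\]
As $|D\phi|^{p-1}\le|D\phi|^p\phi^{-1-\theta}+\phi^{(1+\theta)(p-1)}$, the right side of \eqref{E3.6} has integral at most $C$ over $\{\frac52<|x|<\frac92\}$. Now test \eqref{E3.6} with $\zeta^p(T-\phi)^+$, where $\zeta$ is supported in this set and equals $1$ on $\sA$. For $g=\min\{\phi,T\}$ we find, using also $g^p\le T\phi^{p-1}$,
\[
\int_\sA\bigl(|Dg|^p+g^p\bigr)\le CT .
\]
Let $q=\frac{p(N-1)}{\beta(p-1)}$. If $p<N-1$, this is the Sobolev exponent of $W^{1,p}$ in dimension $N-1$. If $p\ge N-1$, every finite exponent is admissible. For $s\in E$, the function $g$ equals $T$ on a subset of $\partial B_s$ of area at least $cr^{N-1}$. Sobolev's inequality on $\partial B_s$ therefore gives
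\[
\int_{\partial B_s}\bigl(|Dg|^p+g^p\bigr)\ge c\,T^pr^{\beta(p-1)}\quad\text{for a.e. }s\in E .
\]
Integrating in $s$, we get $|E|\le C(r^{-\beta}/T)^{p-1}$. Since $|E|\le1$ and $p\ge2$, the claim follows.

\smallskip
\noindent{\bf Step 2.} Suppose that $\beta=(N-1)\Lambda/\lambda-2>0$. Put $\alpha=\beta+1$ and $g(t)=t^{-\alpha}e^{-kt}$. For $t=|x|>0$,
\[
\cL\bigl(g(|x|)\bigr)=g(t)\Bigl[\lambda\Bigl(\frac{\beta k}t+k^2\Bigr)-\kappa\Bigl(\frac\alpha t+k+1\Bigr)\Bigr],
\]
which is nonnegative once $k$ is fixed large enough.

Let $s_1,\dots,s_J$ be a maximal $2r$-separated subset of $E$. Then $|E|\le4rJ\le C$. Choose $x_j\in\partial B_{s_j}$ with $\phi\ge T$ on $\bar B_r(x_j)$. Some ball $B_{1/10}(z)$ with $z\in\bar\sA$ contains at least $cJ$ of these points. Keep only those, and define
\[
v(x)=\sum_j\bigl(g(|x-x_j|)-g(\tfrac45)\bigr)\quad\text{in }\ U=B_{9/10}(z)\setminus\bigcup_j\bar B_r(x_j).
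\]
Then $\cL v\ge0$ in $U$ and $v\le0$ on $\partial B_{9/10}(z)$. In $U$ we have $|x-x_j|\ge\max\{r,||x|-s_j|\}$. Since $\alpha>1$ and the $s_j$ are $2r$-separated, it follows that $v\le Cr^{-\alpha}$. By comparison, $\phi\ge cTr^\alpha v$ in $U$.

In $U\cap B_{1/10}(z)$ we have $v\ge cJ$. In the removed balls, $\phi\ge T\ge cTr^\alpha J$. Thus $\phi\ge cTr^\alpha J$ in all of $B_{1/10}(z)$, and so $1=\norm\phi\ge cTr^\beta|E|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P3.1}]
Put $w=\psi-m(5)\phi$ and $d=m(3)-m(5)$. By \eqref{E3.1}, the estimate \eqref{E3.5} applies to $w$.

\smallskip
\noindent{\bf Step 1.} Let $N=2$. We claim that if a path in $\{\phi>T\}$ joins $\partial B_3$ to $\partial B_4$, then $T\le C_0\norm\phi$.

Let $\ell=\frac1{10}$. Follow the path from a point of modulus $\frac72$ until it leaves the square of side $2\ell$ centered there. In suitable Euclidean coordinates centered at that point, we obtain a subpath $\gamma\subset[-\ell,\ell]\times[0,\ell]$ joining $\{x_2=0\}$ to $\{x_2=\ell\}$. Let
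\[
f=\frac{x_1}\ell+24\Bigl(\frac{x_2}\ell-\frac12\Bigr)^2,\qquad U=\{x_1>-2\ell,\ f<4\}.
\]
Then $U\subset\sA\cap\{0<x_2<\ell\}$. The function $v=e^{-k(f+2)}-e^{-6k}$ satisfies $0\le v\le1$ in $U$. Since $|Df|\ge1/\ell$, it also satisfies $\cL v\ge0$ in $U$ for large $k$. Let $B$ be the disc of radius $\ell/8$ centered at $(2\ell,\ell/2)$. The path $\gamma$ separates $B$ from $\{x_1=-2\ell\}$ in the strip $\{0<x_2<\ell\}$. So the component of $U\setminus\gamma$ containing $B$ has its boundary in $\gamma\cup\{f=4\}$. By comparison, $\phi\ge Tv\ge cT$ in $B$, which proves the claim.

Take $T=2C_0\norm\phi$ and let $U'$ be the component of $B_3\cup\{\phi>T\}$ containing $B_3$. By the claim, $U'\subset B_4$. On $\partial U'$ we have $\phi\le T$, and $w\ge c\norm w$ by \eqref{E3.5}. Hence $\psi/\phi\ge m(5)+c\norm w/\norm\phi$ on $\partial U'$, and therefore on $\bar B_3$. This is the proposition for $N=2$.

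\smallskip
\noindent{\bf Step 2.} Let $N\ge3$. We show that
\begin{equation}\label{E3.7}
\sum_{k\ge1}r_k\,\Gamma(r_k,s)\le CK\norm\phi
\end{equation}
for all $s\in[3,4]$ outside a set of measure at most $\frac12$.

Let $n$ be the least integer with $4^n\ge\omega$; note that $n\ge2$. By \eqref{E3.4}, $\Gamma(r_k,s)\le C\,\Gamma(r_n,s)$ for $k\ge n$. So it suffices to bound $\sum_{k=1}^nf_k$, where $f_k(s)=r_k\Gamma(r_k,s)/\norm\phi$. By Lemma~\ref{L3.2},
\[
|\{f_k>T\}|\le C\,2^{k(\beta-1)}/T .
\]
Suppose that $\beta\ne1$. Let $\theta=|\beta-1|/2$, and let $k_*=0$ if $\beta<1$ and $k_*=n$ if $\beta>1$. Outside a set of measure at most $C/L$ we have
\[
f_k\le L\,2^{k_*(\beta-1)}\,2^{-\theta|k-k_*|}\quad\text{for all }k\le n .
\]
Taking $L$ large and summing gives \eqref{E3.7}.

Suppose that $\beta=1$. For $L$ large, $\max_{k\le n}f_k\le Ln$ outside a set of measure at most $\frac14$. Also $\int_3^4\min\{f_k,Ln\}\,ds\le C\log n$ for each $k$. By Chebyshev's inequality, $\sum_{k\le n}f_k\le Cn\log n\le CK$ outside a set of measure at most $\frac12$.

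\smallskip
\noindent{\bf Step 3.} The measure $-dm$ has mass $d$ on $[3,5]$. By the Hardy--Littlewood maximal inequality,
\begin{equation}\label{E3.8}
m(s)-m(s+r)\le Cdr\quad\text{for all }0<r\le1
\end{equation}
holds for $s\in[3,4]$ outside a set of measure at most $\frac14$. Fix $s$ satisfying both \eqref{E3.7} and \eqref{E3.8}, and choose $x_0\in\partial B_s$ at which $\psi/\phi=m(s)$. In the notation of Lemma~\ref{L3.1},
\[
m(s+r_k)\le t_k\le t_{k+1}\le m(s).
\]
Hence $t_{k+1}-t_k\le Cdr_k$ and $0\le t_0-m(5)\le d$. Write $w=(\psi-t_0\phi)+(t_0-m(5))\phi$. Using \eqref{E3.5}, \eqref{E3.2} and Lemma~\ref{L3.1} in turn, we get
\[
\norm w\le C[w]_{B^1}\le C\inf_{B^1}(\psi-t_0\phi)+Cd\inf_{B^1}\phi\le Cd\sum_{k\ge1}r_k\,\Gamma(r_k,s).
\]
Now \eqref{E3.7} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2.4}]
By Proposition~\ref{P3.1} and the subadditivity of $\norm\cdot^\nu$,
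\begin{equation}\label{E3.9}
\Bigl(\frac{\norm\psi}{\norm\phi}\Bigr)^\nu\le m(5)^\nu+\bigl(CK(m(3)-m(5))\bigr)^\nu .
\end{equation}
In particular, $\norm\psi/\norm\phi\le CK\inf_{B_3}\psi/\phi$. Exchange $\phi$ and $\psi$, and multiply the two inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2.2}]
We return to the original variables. Let $m(s)=\min_{\bar B_s}\psi/\phi$ and $m^*(s)=\min_{\bar B_s}\phi/\psi$. For $R_j=2^jR_0$ put $K_j=K(\omega(6R_j))$ and
\[
d_j=m(3R_j)-m(5R_j)+m^*(3R_j)-m^*(5R_j).
\]
Multiplying \eqref{E3.9} at scale $R_j$ by its counterpart for $\phi/\psi$, we obtain
\[
1\le\bigl(m(5R_j)^\nu+(CK_jd_j)^\nu\bigr)\bigl(m^*(5R_j)^\nu+(CK_jd_j)^\nu\bigr).
\]
The intervals $[3R_j,5R_j]$ are disjoint, so $\sum_jd_j<\infty$. On the other hand, $\sum_j1/K_j=\infty$ by \eqref{E2.3}. Hence $K_jd_j\to0$ along a subsequence. In the limit we get $1\le\inf_\RN(\psi/\phi)\cdot\inf_\RN(\phi/\psi)$, which means that $\psi/\phi$ is constant.
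\end{proof}

We turn to the counterexample. We first write down one solution $\phi$, which defines $V$. We then show that its amplitudes at the two ends of a tube can be changed independently.

\begin{proof}[Proof of Theorem~\ref{T2.3}]
Write $H(M)=a\sum e_i^+-b\sum e_i^-$, and use the same formula for $2\times2$ matrices. Here $\{a,b\}=\{\lambda,\Lambda\}$ and
\begin{equation}\label{E3.10}
b(N-2)=a(\beta+1).
\end{equation}
Let $x=(y,s)\in\RR^{N-1}\times\RR$ and $r=|y|$. The Hessian of a function $u(r,s)$ is the direct sum of $(u_r/r)I_{N-2}$ and the block $B[u]=\bigl(\begin{smallmatrix}u_{rr}&u_{rs}\\u_{rs}&u_{ss}\end{smallmatrix}\bigr)$. We call $u_r/r$ the tangential eigenvalue.

The construction has two parameters: a small $\varepsilon>0$, and a large $s_0\ge R_0$, chosen after $\varepsilon$. All other constants, including those in $O(\cdot)$, depend only on $N,\lambda,\Lambda$.

\smallskip
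\noindent{\bf Step 1. The potential.} Let $D>0$ be a constant to be fixed shortly, and let $S=\max\{s,s_0\}$. As a function of $\log s$, the quantity $\log(DS/\sqrt{\omega(S)})$ is nondecreasing and $1$-Lipschitz. Mollify it with a kernel supported in $[-1,1]$ and call the result $\log\delta(s)$. Then $\delta$ is smooth on $[0,\infty)$ and constant near $0$. With $\tau=\delta/S$,
\begin{equation}\label{E3.11}
e^{-1}\le\frac{\tau\sqrt{\omega(S)}}{D}\le e,\qquad|\delta'|\le C\tau,\qquad|\delta\delta''|\le C\tau^2 .
\end{equation}
The integral condition forces $\omega\to\infty$, so we may assume that $\tau\le\varepsilon$.

Introduce the variables
\[
\rho=\frac r{\delta(s)},\qquad \sigma=\int_0^s\frac{ds'}{\delta(s')},\qquad \Theta=\frac{\iota\rho+\sigma}\varepsilon,\quad\text{where }\iota=-\operatorname{sgn}(a-b).
\]
We also fix the following functions.
\begin{itemize}
\item $h\in C^{1,1}(\RR)$ is periodic, with $h''=\pm1$ alternately on unit intervals.
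\item $\alpha\in C_c^\infty(\frac14,\frac34)$ satisfies $0\le\alpha\le\alpha_0:=\lambda\beta/(8\Lambda)$, and $\alpha=\alpha_0$ on $[\frac13,\frac23]$.
\item $\eta(s)=\eta_0(s/s_0)$, where $\eta_0$ is smooth, $0\le\eta_0\le1$, $\eta_0=0$ near $0$ and $\eta_0=1$ on $[1,\infty)$.
\item $\Phi(\rho)=1+\frac\beta2(1-\rho^2)$ for $\rho\le1$, and $\Phi(\rho)=\rho^{-\beta}$ for $\rho\ge1$.
\end{itemize}
For $s\ge0$ define
\[
\phi=\delta^{-\beta}\bigl(\Phi(\rho)+\varepsilon^2\eta(s)\,\alpha(\rho)\,h(\Theta)\bigr),
\]
and extend $\phi$ evenly in $s$. Then $\phi\in C^{1,1}_{\rm loc}(\RN)$. Outside the tube $\{\rho<1\}$ we have $\phi=r^{-\beta}$, and $H(D^2\phi)=0$ by \eqref{E3.10}.

In the variables $(\rho,\sigma)$ we have $\delta\partial_r=\partial_\rho$ and $\delta\partial_s=\partial_\sigma-\delta'\rho\,\partial_\rho$. Using \eqref{E3.11} and $\tau\le\varepsilon$, we find that a.e.\ in the tube, for $s>0$,
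\begin{equation}\label{E3.12}
\begin{gathered}
\delta^\beta\phi=\Phi+O(\varepsilon),\qquad \delta^{\beta+1}(\phi_r,\phi_s)=(-\beta\rho,0)+O(\varepsilon),\\
\delta^{\beta+2}\frac{\phi_r}r=-\beta+O(\varepsilon),\qquad \delta^{\beta+2}B[\phi]=B_0+O(\varepsilon).
\end{gathered}
\end{equation}
Here
\[
B_0=\diag(-\beta,0)+\gamma\,v\otimes v,\qquad v=(\iota,1),\qquad\gamma=\eta\,\alpha\,h''(\Theta).
\]
Since $H(B_0)\le-b\beta+2\Lambda\alpha_0<0$, for small $\varepsilon$ the function
\[
V:=-H(D^2\phi)/\phi
\]
satisfies $0\le V\le C_*\delta^{-2}$ in the tube, with $C_*$ independent of $D$. It vanishes outside the tube, it is bounded and even in $s$, and $\phi$ is a positive solution of $H(D^2u)+Vu=0$.

In the tube $|x|\le2S$. So for $|x|\ge R_0$ we have there $\omega(|x|)/|x|^2\ge\omega(2S)/(4S^2)\ge\omega(S)/(4S^2)$. By \eqref{E3.11}, the choice $D^2=4e^2C_*$ gives \eqref{E2.2}.

\smallskip
\noindent{\bf Step 2. The drift.} Let $B=B_0+O(\varepsilon)$ be symmetric, with eigenvalues $e_1<e_2$. Since $|\gamma|\le\beta/8$, both $-e_1$ and $e_2-e_1$ lie in $[\beta/2,2\beta]$. Thus $H(B)=b\trace B+(a-b)e_2^+$. Along a segment of such matrices with direction $\dot B$, the derivative of $H$ is almost everywhere equal to $\trace(A\dot B)$, where
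\[
A=bI+(a-b)\,\mathbf 1_{\{e_2>0\}}\,\frac{B-e_1I}{e_2-e_1},\qquad\lambda I\le A\le\Lambda I .
\]
We have $\det B_0=-\beta\gamma$, so $e_2=\beta\gamma/|e_1|+O(\varepsilon)$. Hence $e_2$ has the sign of $\gamma$ unless $\gamma=O(\varepsilon)$. Also $B_{12}=\iota\gamma+O(\varepsilon)$. By the choice of $\iota$,
\[
A_{12}\le-\frac{|a-b|}{2\beta}\,\gamma^++C\varepsilon .
\]
As $\rho\ge\frac14$ wherever $\gamma\neq0$, it follows that
\begin{equation}\label{E3.13}
\frac{2\beta\rho}\Phi A_{12}\le-c_0\gamma^++C\varepsilon,\qquad c_0=\frac{|a-b|}{4+2\beta}>0 .
\end{equation}
Put $\mu_1=c_0/(4\Lambda)$. For $s\ge s_0$ we have $\gamma=\pm\alpha$, and $2\lambda\le Av\cdot v\le2\Lambda$. For either sign of $\gamma$, \eqref{E3.13} gives
\begin{equation}\label{E3.14}
\mu_1\gamma\,Av\cdot v+\frac{2\beta\rho}\Phi A_{12}\le-2\lambda\mu_1\alpha+C\varepsilon .
\end{equation}

\smallskip
\noindent{\bf Step 3. A barrier.} For a function $\zeta_0$ on $[0,1]$ let
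\[
J[\zeta_0]=\max_{\lambda\le A_{11}\le\Lambda}A_{11}\Bigl(\zeta_0''-\frac{2\beta\rho}\Phi\zeta_0'\Bigr)+b(N-2)\frac{\zeta_0'}\rho .
\]
For large $k$, we have $J[-e^{k\rho^2}]\le-c$ on $(0,\frac13]$ and $J[-e^{-k\rho}]\le-c$ on $[\frac23,1]$. Join these two functions smoothly across $[\frac13,\frac23]$, where $\alpha=\alpha_0$, and multiply by a small positive constant. We obtain $\zeta_0$ with
\begin{equation}\label{E3.15}
J[\zeta_0]-2\lambda\mu_1\alpha\le-c<0\quad\text{on }(0,1],\qquad\zeta_0'(1)>0 .
\end{equation}
Extend $\zeta_0$ to $\rho\ge1$ as a $C^1$ function of the form $c_1\rho^\beta+c_2$. Then $c_1>0$. Let
\[
\zeta=\zeta_0(\rho)+\mu_1\varepsilon^2\alpha(\rho)h(\Theta).
\]
After adding a constant to $\zeta_0$, we may assume that $\zeta\ge c_1\rho^\beta$ everywhere.

For $s\ge s_0$ put $q=r/s=\tau\rho$ and
\[
\chi(s)=\int_s^\infty\tau(s')^{\beta-1}\frac{ds'}{s'},\qquad P=\chi(s)+\tau^\beta\zeta-C_1q^{\beta+1},
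\]
with $C_1$ to be chosen below. By \eqref{E3.11} and the integral condition, $\chi$ is finite, and $\theta:=\chi(s_0)\to0$ as $s_0\to\infty$. We shall use that $|s\tau'|+|s^2\tau''|\le C\tau$ for $s\ge s_0$. Since $\beta>1$, the function $P$ is locally $C^{1,1}$.

Let $\Omega=\{s>s_0,\ q<q_0\}$, where $q_0\le1$ is a small constant with $C_1q_0\le c_1/2$. In $\bar\Omega$ we have $P\ge\chi+c_1q^\beta/2>0$. Take $s_0$ so large that $\theta<\min\{\frac12,c_1q_0^\beta/2\}$. Then $P\ge\theta$ on $\partial\Omega$, and $P\to0$ along the positive $s$-axis. Let $\Omega'=\Omega\cap\{P<\theta\}$. We claim that
\begin{equation}\label{E3.16}
(1+P)\phi\ \text{ is a supersolution and }\ (1-P)\phi\ \text{ is a subsolution of $H+V$ in }\Omega'.
\end{equation}
Let $E=\phi D^2P+D\phi\otimes DP+DP\otimes D\phi$. For $u=(1\pm P)\phi$, homogeneity gives
\[
H(D^2u)+Vu=(1\pm P)\bigl(H(D^2\phi+tE)-H(D^2\phi)\bigr),\qquad t=\frac{\pm1}{1\pm P}.
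\]
So it suffices to prove that, a.e.\ in $\Omega$,
\begin{equation}\label{E3.17}
t^{-1}\bigl(H(D^2\phi+tE)-H(D^2\phi)\bigr)\le0\qquad\text{for }\tfrac12\le|t|\le2 .
\end{equation}

\smallskip
\noindent{\bf Step 4. Proof of \eqref{E3.17}.} Consider first a point outside the tube. There $\tau\le q$, $\phi=r^{-\beta}$ and
\[
P=\chi+c_2\tau^\beta+c_1q^\beta-C_1q^{\beta+1}.
\]
The matrix $r^{\beta+2}D^2\phi$ has tangential eigenvalue $-\beta$ and block $\diag(\beta(\beta+1),0)$. The matrix $r^{\beta+2}E$ has tangential eigenvalue $rP_r$ and block
\[
\begin{pmatrix}r^2P_{rr}-2\beta rP_r&r^2P_{rs}-\beta rP_s\\ r^2P_{rs}-\beta rP_s&r^2P_{ss}\end{pmatrix}.
\]
All these entries are $O(q^\beta)$, and $r^2P_{ss}=O(q^{\beta+1})$. The constants here do not depend on $C_1$, because $C_1q\le c_1/2$. For a symmetric $2\times2$ matrix with $B_{11}>0$ one has $H(B)=aB_{11}+O(|B_{22}|+B_{12}^2/B_{11})$. Hence, for small $q_0$, using \eqref{E3.10} and $2\beta>\beta+1$,
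\[
\frac{r^{\beta+2}}t\,H(D^2\phi+tE)=a\bigl(r^2P_{rr}+(1-\beta)rP_r\bigr)+O(q^{\beta+1})=-a(\beta+1)C_1q^{\beta+1}+O(q^{\beta+1}).
\]
This is negative if $C_1$ is large. We fix $C_1$ accordingly, and then $q_0$.

Now consider a point in the tube. Since $\delta\chi'=-\tau^\beta$, $\delta^2\chi''=O(\tau^{\beta+1})$ and $\tau\le\varepsilon$, we have
\[
\begin{gathered}
\frac{\delta}{\tau^\beta}(P_r,P_s)=(\zeta_0',-1)+O(\varepsilon),\qquad \frac{\delta^2}{\tau^\beta}\frac{P_r}r=\frac{\zeta_0'}\rho+O(\varepsilon),\\
\frac{\delta^2}{\tau^\beta}B[P]=\diag(\zeta_0'',0)+\mu_1\gamma\,v\otimes v+O(\varepsilon).
\end{gathered}
\]
In particular $\delta^{\beta+2}E=O(\tau^\beta)=O(\varepsilon)$. So for $|t|\le2$ the matrix $\delta^{\beta+2}(D^2\phi+tE)$ has a negative tangential eigenvalue and a block $B_0+O(\varepsilon)$, and Step~2 applies. Using \eqref{E3.12}, \eqref{E3.14} and \eqref{E3.15}, we get for a.e.\ $t\in[-2,2]$
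\begin{align*}
\frac{\delta^2}{\phi\,\tau^\beta}\,\frac d{dt}H(D^2\phi+tE)
&=A_{11}\Bigl(\zeta_0''-\frac{2\beta\rho}\Phi\zeta_0'\Bigr)+b(N-2)\frac{\zeta_0'}\rho+\mu_1\gamma\,Av\cdot v+\frac{2\beta\rho}\Phi A_{12}+O(\varepsilon)\\
&\le J[\zeta_0]-2\lambda\mu_1\alpha+C\varepsilon\ \le\ -c+C\varepsilon .
\end{align*}
This is negative for small $\varepsilon$. We fix $\varepsilon$, and then $s_0$. This proves \eqref{E3.17} and hence \eqref{E3.16}.

\smallskip
\noindent{\bf Step 5. A second solution.} Let $Q=P$ in $\Omega'$ and $Q=\theta$ elsewhere, and let $\check Q(y,s)=Q(y,-s)$. These functions are continuous. Set
\[
\bar u=(1+\check Q)\phi,\qquad \underline u=(1+\theta)(1-Q)\phi .
\]
For $s\ge0$ we have $\bar u=(1+\theta)\phi$, and for $s\le0$ we have $\underline u=(1-\theta^2)\phi$. Therefore $0<\underline u\le\bar u$ in $\RN$.

In a ball $B_R$, let $u_0=\bar u$ and solve successively
\[
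H(D^2u_{j+1})=-Vu_j\ \text{ in }B_R,\qquad u_{j+1}=\bar u\ \text{ on }\partial B_R .
\]
These problems have strong solutions, continuous up to the boundary, with interior $W^{2,l}$ estimates for every $l<\infty$ \cite[Corollary~3.10]{CCKS}.

Suppose that $\underline u\le u_j\le\bar u$. Since $V\ge0$, the comparison principle for $H$ gives $(1-\theta^2)\phi\le u_{j+1}\le(1+\theta)\phi$. Apply it again in $\Omega'\cap B_R$ and in its mirror image, using \eqref{E3.16}. This gives $\underline u\le u_{j+1}\le\bar u$. In particular $u_1\le u_0$, and by induction the sequence decreases.

Let $j\to\infty$ and then $R\to\infty$ along a subsequence. By the interior estimates and the stability of solutions \cite[Theorem~3.8 and Corollary~3.7]{CCKS}, we obtain an entire solution $\psi$ of $H(D^2\psi)+V\psi=0$ with $\underline u\le\psi\le\bar u$. On the axis $\{y=0\}$,
\[
\liminf_{s\to+\infty}\frac\psi\phi\ge1+\theta,\qquad\limsup_{s\to-\infty}\frac\psi\phi\le1 .
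\]
Hence $\psi$ and $\phi$ are not proportional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2.1}]
We use the following case of \cite[Theorems~2.1, 2.6 and 2.7]{BR20} (numbered as in the arXiv version). For $F=H(M)+c(x)u$ with $H$ convex and $c$ bounded, both $\lambda_1^+$ and $\lambda_1^-$ have eigenfunctions, and $\lambda_1^\pm$ is simple if $\limsup_{|x|\to\infty}c(x)<-\lambda_1^\pm$.

Let $c\in\mathcal V$. Then (H3) holds with $V=c$, so $\lambda_1^\pm\le0$ by Remark~\ref{R2.1}. If $\lambda_1^\pm<0$, it is simple by the result just quoted. If $\lambda_1^\pm=0$, we apply Theorem~\ref{T2.2} to $F$ or to $G$, with $\omega(r)=16+r^2\sup c$. Condition \eqref{E2.3} then holds whenever $\beta\le1$. This is the case in the plane, and in the following cases with $N\ge3$:
\begin{itemize}
\item in (i), after a linear change of variables, by (D$_2$), since $\beta=N-3$;
\item in (ii), since $\beta=2\Lambda/\lambda-2$;
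\item in (iii) when $N\le2+2\Lambda/\lambda$, by (D$_p$) with $p=1+\Lambda/\lambda$.
\end{itemize}

For the negative statements in (iii), apply Theorem~\ref{T2.3} with $\omega(r)=\max\{16,r\}$, which gives a potential in $\mathcal V$. We use $\cM^+$ for $\lambda_1^+$, and $\cM^-$ for $\lambda_1^-$. The condition $\beta>1$ reads $N>2+2\Lambda/\lambda$ in the first case and $N>2+2\lambda/\Lambda$ in the second. By Remark~\ref{R2.1} the corresponding eigenvalue is $0$, so the two solutions give two non-proportional principal eigenfunctions.
\end{proof}

We end with the cases that these results do not decide.

\begin{remark}
For $\lambda_1^-$ of Pucci's maximal operator with $\Lambda>\lambda$ and $c\in\mathcal V$, the only case left open by Theorem~\ref{T2.1} is $N=3$ with $\frac32<\Lambda/\lambda\le2$. When $\beta=1$ we do not claim that \eqref{E2.3} is optimal; it is a restriction only for potentials of superpolynomial growth. Finally, Theorem~\ref{T2.3} uses $\Lambda>\lambda$ in an essential way, through \eqref{E3.13}. We make no claim that the thresholds are optimal for the Laplacian.
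\end{remark}

\end{document}
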